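\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Isolated Singularities of Integrable Systems\\ and the Sign of Hamiltonian Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study isolated critical points of smooth integrable Hamiltonian systems, assuming neither non-degeneracy nor symmetry. We prove that such points do not exist in three or more degrees of freedom. In two degrees of freedom their local monodromy is always positive, in the sense that the link of the point is fibered and strongly quasipositive. A compact fiber with finitely many critical points is either a pinched torus or a bouquet of spheres. In the second case the monodromy matrix can have any trace, and the monodromy number can have the sign opposite to that of a focus-focus point. When the actions are continuous, a non-zero integer $k$ is a monodromy number if and only if $k\ge-8$. The same lower bound holds for real-analytic systems.
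\end{abstract}

\section{Introduction}

An integrable system with $n$ degrees of freedom is described by its \emph{integral map} $F=(F_1,\dots,F_n):M\to\R^n$, where $(M,\omega)$ is a symplectic manifold of dimension $2n$ and the smooth functions $F_i$ Poisson commute. Compact connected regular fibers are tori, and the monodromy of the bundle they form obstructs the existence of global action variables \cite{Du}.

For $n=2$ the best known source of monodromy is a fiber with $k$ focus-focus points. By the geometric monodromy theorem \cite{Ma,Z1}, the monodromy matrix around it is conjugate to
\[
T^k=\begin{pmatrix}1&k\\0&1\end{pmatrix}.
\]
Whenever a monodromy matrix is conjugate to $T^k$ in $\mathrm{SL}(2,\Z)$, we call $k$ the \emph{monodromy number}. Cushman and V\~u Ng\d{o}c \cite{CV} showed that its sign is meaningful and is the same for all focus-focus points. We normalize this sign to be positive. Efstathiou, Giacobbe, Marde\v si\'c and Sugny \cite{EGMS}, who use the opposite convention, obtained $k$ as a sum of residues of a rotation form. They showed that it is determined near the critical point, and used this to define monodromy for non-compact fibers.

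These results rely on a circle action, as do their extensions in \cite{Z2,EM}; see the survey \cite{MBE}. A degenerate critical point need not admit such an action. The classical examples are Kodaira's fibers of types II, III and IV \cite{Ko}, viewed as real Lagrangian fibers, and type II has recently been found in a Tavis--Cummings system \cite{TC}. In this article we ask what an arbitrary isolated critical point looks like, which monodromy it produces, and whether that monodromy has a sign. Our main result is local, and does not require compact fibers.

\begin{theorem}\label{main}
Let $\bar p$ be an isolated critical point of a smooth integral map $F$ with $n\ge2$ degrees of freedom. Then $n=2$. Near $\bar p$, the map $F$ is topologically the cone over an open book of $\mathbb S^3$ whose page is not a disk. This open book supports the tight contact structure. In particular, its binding is a strongly quasipositive link and its monodromy is right-veering.
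\end{theorem}

\begin{remark}
The cone structure holds for all smooth maps $\R^4\to\R^2$ with an isolated critical point \cite{CT}, and every fibered link arises from such a map, see \cite{Fu}. The other conclusions are consequences of integrability. Right-veering means that every properly embedded arc of the page is sent to its right, or to itself, at both endpoints. For an annulus it says that the twist is positive, which is the sign theorem of \cite{CV}. A result related to the first assertion, for quasi-homogeneous complex Lagrangian complete intersections, is proved in \cite{SvS} by algebraic methods.
\end{remark}

For compact fibers we obtain a geometric monodromy theorem without any non-degeneracy hypothesis.

\begin{theorem}\label{compact}
Let $F:X\to D$ be a proper integral map with connected fibers onto a disk $D\subset\R^2$. Assume that its critical set is finite, non-empty and contained in $F^{-1}(0)$. Then exactly one of the following holds.
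\begin{enumerate}
\item[(a)] The singular fiber is a torus pinched at $k\ge1$ points, each having the positive Hopf link. Near this fiber, $F$ is invariant under a Hamiltonian circle action, and the monodromy number is $k$.
\item[(b)] There is only one critical point, and the singular fiber is a bouquet of $b\ge1$ spheres joined at it. The page of its open book is a torus with $b$ holes, and the monodromy matrix is obtained from the local monodromy by filling the holes.
\end{enumerate}
\end{theorem}

In case (b), the positivity of the local monodromy is partly lost when the holes are filled. The next theorem determines how much of it survives. We say that the actions are \emph{continuous} if each action variable has a finite limit as $v\to0$ in $D$ with bounded argument. This is the case at a focus-focus value.

\begin{theorem}\label{number}
A non-zero integer $k$ is the monodromy number of a smooth system as in Theorem~\ref{compact} with continuous actions if and only if $k\ge-8$. Every real-analytic system as in Theorem~\ref{compact} that has a monodromy number satisfies $k\ge -8$. Moreover, smooth systems with one critical point and continuous actions realize every integer as the trace of the monodromy matrix.
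\end{theorem}

The plan of the paper is as follows. In Section~\ref{sec:time} we replace rotation forms by a vector-valued time form, and exclude $n\ge3$ by a maximum principle. In Section~\ref{sec:local} we define the local monodromy and finish the proof of Theorem~\ref{main}. Section~\ref{sec:compact} contains the proof of Theorem~\ref{compact} and the bound $k\ge-8$. In Section~\ref{sec:examples} we construct isolated critical points from translation surfaces, which completes the proof of Theorem~\ref{number}. Open questions are collected in Section~\ref{sec:discussion}.

\section{Local Fibration and Time Forms}\label{sec:time}

Throughout, $n\ge2$ and $\bar p$ is an isolated critical point with $F(\bar p)=0$. The Hamiltonian vector fields $X_1,\dots,X_n$ of $F_1,\dots,F_n$ preserve the critical set, so they all vanish at $\bar p$.

\subsection{Tubes}

\begin{definition}
Let $D\subset\R^n$ be a closed ball centered at $0$. A \emph{tube} over $D$ is a compact connected domain with corners $N\subset F^{-1}(D)$ with the following properties. Its boundary is the union of a vertical part $N\cap F^{-1}(\partial D)$ and a horizontal part $\partial_hN$ on which $F$ is a submersion. All critical points in $N$ are interior and lie in $F^{-1}(0)$. If $\bar p$ is the only one, we call $N$ a tube \emph{around $\bar p$}.
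\end{definition}

There are arbitrarily small tubes around $\bar p$. Indeed, by Sard's theorem there are arbitrarily small balls $B$ about $\bar p$ whose boundary is transverse to $F^{-1}(0)$. For small $D$, take the component of $B\cap F^{-1}(D)$ containing $\bar p$.

Given a tube around $\bar p$, we write
\[
\Sigma_v=N\cap F^{-1}(v)\quad(v\ne0),\qquad V=N\cap F^{-1}(0)\setminus\{\bar p\}.
\]
By Ehresmann's theorem the $\Sigma_v$ form a bundle over $D\setminus\{0\}$, and $\partial_hN\cong D\times\partial V$. Moreover, $F$ is a product near each compact subset of $V$.

\begin{lemma}\label{tube}
The manifold $V$ is non-empty and has no compact component. The bundle of the $\Sigma_v$ has a section and connected fibers.
\end{lemma}

\begin{proof}
Suppose that $V$ is empty. Then the components of $\Sigma_v$ are $n$-tori which shrink to $\bar p$ as $v\to0$. A punctured ball is simply connected, so every loop in such a torus contracts in $N\setminus\{\bar p\}$. The homotopy sequence of the bundle then makes $\Z^n$ a quotient of $\pi_2(\mathbb S^{n-1})$. This is impossible, because the latter group is cyclic.

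A local section through a point of $V$ gives a section over a small punctured ball, and hence over $D\setminus\{0\}$. The total space $N\setminus F^{-1}(0)$ is connected, since $V$ has codimension $n\ge2$. Therefore the fibers are connected.

If $V$ had a compact component, then for small $v$ the connected manifold $\Sigma_v$ would lie in a product neighborhood of that component. But points close to $\bar p$ also lie on such fibers, a contradiction.
\end{proof}

\subsection{The Time Form}

On the regular part of each fiber, the commuting fields $X_i$ form a frame. The dual frame consists of closed $1$-forms $\vartheta_i$, and we call $\vartheta=(\vartheta_1,\dots,\vartheta_n)$ the \emph{time form}. Like the rotation forms of \cite{EGMS}, it measures time along the flows. It is defined only along the fibers, but it needs no circle action.

The flat metric $\sum\vartheta_i^2$ on $V$ is complete. Indeed, in a chart we have $|X_i(p)|\le C|p-\bar p|$, so paths of bounded flat length starting in a compact subset of $V$ stay away from $\bar p$.

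\begin{proposition}\label{period}
For all sufficiently small $v\neq0$, the time form is not exact on $\Sigma_v$.
\end{proposition}

\begin{proof}
Suppose that $\vartheta$ is exact on $\Sigma_{v_j}$ for a sequence $v_j\to0$. A primitive of $\vartheta_1$ has no critical point, so it attains its maximum at a point $y_j\in\partial\Sigma_{v_j}$. We may assume that $y_j\to y\in\partial V$. Let $W$ be the component of $V$ containing $y$.

Every path or loop in $W$ starting at $y$ is a $C^1$ limit of paths or loops in $\Sigma_{v_j}$ starting at $y_j$. It follows that $\vartheta=dg$ on $W$ for a map $g:W\to\R^n$ satisfying $g_1\le g_1(y)$.

Choose $\rho$ with $|g_2|<\rho$ on the compact set $\partial W$. Since $W$ is complete and non-compact, it contains a point at distance greater than $\rho$ from $\partial W$. Flowing from this point along $X_2$ or $-X_2$ for time $\rho$, we reach a point where $|g_2|\ge\rho$. From there, flow along $X_1$. This orbit preserves $g_2$, so it never meets $\partial W$, and by completeness it exists for all time. Along it $g_1\to+\infty$, a contradiction.
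\end{proof}

\subsection{Three or More Degrees of Freedom}

We can now prove the first assertion of Theorem~\ref{main}. Suppose that $n\ge3$. Choose tubes $N'$ and $N$ around $\bar p$ and a ball $B$ with $N'\subset B\subset N$.

Let $\gamma$ be a loop in a regular fiber $\Sigma'_v$ of $N'$. It bounds a disk in $B$. Since $V$ has codimension at least $3$, this disk can be chosen to avoid $F^{-1}(0)$. Thus $\gamma$ contracts in $N\setminus F^{-1}(0)$. The latter space is a bundle with a section, so the fundamental group of its fiber injects. Hence $\gamma$ contracts in $\Sigma_v$, and $\int_\gamma\vartheta=0$.

The time form is therefore exact on every $\Sigma'_v$. This contradicts Proposition~\ref{period} for $N'$.

\section{Local Monodromy}\label{sec:local}

From now on $n=2$. We orient $M$ by $\omega^2$, the base in the standard way, and the fibers so that base times fiber gives the orientation of $M$. In Darboux coordinates with $F=(p_1,p_2)$ we have $\omega^2=-2\,dp_1\wedge dp_2\wedge dq_1\wedge dq_2$. Hence
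\begin{equation}\label{orient}
\text{the fibers are oriented by }-\vartheta_1\wedge\vartheta_2.
\end{equation}
The right-handed Dehn twist about a curve $c$ is denoted by $\tau_c$. On the homology of a torus, the twist about a curve of class $u$ acts by $T_ux=x+\det(u,x)u$. In particular, $T=T_{(1,0)}$.

\subsection{The Link of a Critical Point}

Let $N$ be a tube whose regular fibers are connected and have non-empty boundary. Then $\arg F$ defines an open book on $\partial N$, with the regular fiber as its page. Its monodromy is a mapping class relative to the boundary of the page, because $\partial_hN$ is trivialized over the \emph{whole} disk $D$. The same device underlies the definition of non-compact monodromy in \cite{EGMS}.

The following lemma is essentially due to Church and Timourian \cite{CT}. We include a proof in the form that we need.

\begin{lemma}\label{cone}
There are arbitrarily small tubes $N$ around $\bar p$ for which $V\cong L\times[0,\infty)$, where $L$ is a non-empty finite union of circles. For such a tube, $\partial N\cong\mathbb S^3$ and $F|_N$ is topologically the cone over $F|_{\partial N}$. The open book on $\partial N$ does not depend on the choice of such a tube.
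\end{lemma}

\begin{proof}
Start with any tube $N$ around $\bar p$. Its restrictions to smaller disks are deformation retracts of $N$, and their intersection is $V\cup\{\bar p\}$. By continuity of \v Cech cohomology, this set has finite-dimensional cohomology. It is the one-point compactification of $V$, so $H^*_c(V)$ is finite-dimensional. The surface $V$ is therefore the union of a compact part and finitely many ends, which form a product $L\times[0,\infty)$.

Shrink the disk and remove a product neighborhood of the compact part. This gives a tube $N_0$ of the required kind. Removing also $L\times[0,j)$, over smaller and smaller disks, gives nested tubes $N_j$ with intersection $\{\bar p\}$. The region between $N_j$ and $N_{j+1}$ is the union of a bundle over an annulus and a product $D_{j+1}\times L\times[j,j+1]$. It is thus a product cobordism compatible with the open books. This gives the cone structure. It also gives uniqueness, since any two such tubes contain a third.

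Finally, each inclusion $\partial N_j\subset N_0\setminus\{\bar p\}$ is a homotopy equivalence, and for large $j$ it factors through a punctured ball. So $\partial N_0$ is simply connected, and it is $\mathbb S^3$ by Perelman's theorem.
\end{proof}

We call these tubes \emph{conical}. The binding, page and monodromy of their open book are the \emph{link}, the \emph{Milnor fiber} and the \emph{local monodromy} of $\bar p$.

\subsection{Positivity}

A contact form $\alpha$ is \emph{adapted} to an open book if it is positive on the binding and $d\alpha$ is positive on the pages. The open book is then said to support $\ker\alpha$. A compact symplectic manifold $(N,\Omega)$ is a \emph{weak filling} of this contact structure if $\alpha\wedge\Omega>0$ on $\partial N$. We use the following known results.
\begin{itemize}
\item A weakly fillable contact structure is tight, and the only positive tight contact structure on $\mathbb S^3$ is the standard one (Gromov, Eliashberg; see \cite{Ge}).
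\item An open book supporting a tight structure has right-veering monodromy. Products of right-handed twists are right-veering \cite{HKM}.
\item A fibered link in $\mathbb S^3$ supports the tight structure if and only if it is strongly quasipositive \cite{He,BI}.
\end{itemize}

The next proof adapts the construction of Thurston and Winkelnkemper \cite{TW} and Gompf's argument for Lefschetz fibrations \cite{GS}. The new point is that, because the fibers are Lagrangian, no information about the critical points is needed.

\begin{proposition}\label{filling}
Let $N$ be any tube whose regular fibers are connected and have non-empty boundary. Then the contact structure supported by the open book on $\partial N$ is weakly fillable.
\end{proposition}

\begin{proof}
Let $(r,\theta)$ be polar coordinates on $D$, which we take to be the unit disk. Put $\nu=F^*(\frac12r^2d\theta)$ and $\sigma=d\nu$. Since the fibers are Lagrangian, $\omega\wedge\sigma=0$ on $N$. Choose a collar of $\partial_hN$ of the form $D\times[-1,0]\times L$, with coordinates $(v,t,s)$ in which $F=v$ and $dt\wedge ds$ is positive on the fibers.

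Over the annulus $\frac12\le r\le1$, choose a $1$-form $\beta_0$ that equals $e^tds$ on the collar and has $d\beta_0>0$ on the fibers. Such forms exist on each fiber and form a convex set, so they can be patched along the base. Let $\chi(r)\in[0,1]$ equal $0$ for $r\le\frac12$ and $1$ for $r\ge\frac34$. Let $f(t)$ be non-decreasing, zero near $t=-1$, and equal to $e^t$ for $t\ge-\frac12$. The form
\[
\beta=\chi\beta_0+(1-\chi)f(t)\,ds
\]
extends by zero to all of $N$. It satisfies $d\beta\ge0$ on the fibers, that is, $d\beta\wedge\sigma\ge0$. Fix $\varepsilon>0$ so small that $\Omega_0=\omega+\varepsilon\,d\beta$ is symplectic. Then $\Omega=\Omega_0+K\sigma$ is symplectic for \emph{every} $K\ge0$, because
\[
\Omega^2=\Omega_0^2+2K\varepsilon\,d\beta\wedge\sigma>0.
\]

Round off $\partial N$ to a hypersurface $Y$ as follows. Replace the horizontal boundary by a profile curve in the region $t\ge-\frac12$ of the $(r,t)$-plane, along which $t$ strictly decreases as $r$ increases, and which joins the side $r=1$ smoothly. On $Y$ we then have $d\theta\wedge d\beta>0$ away from the binding. We also have $\beta\wedge\sigma\ge0$, with equality exactly on the compact set $Y_v=Y\cap\{r=1\}$. For $\alpha=\beta+K_1\nu$ we find
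\[
\alpha\wedge d\alpha=\beta\wedge d\beta+K_1(\beta\wedge\sigma+\nu\wedge d\beta).
\]
So $\alpha$ is a contact form adapted to the open book when $K_1$ is large. Furthermore,
\[
\alpha\wedge\Omega=K\,\beta\wedge\sigma+\bigl(K_1\,\nu\wedge\Omega_0+\beta\wedge\Omega_0\bigr).
\]
On $Y_v$ we have $\nu\wedge\Omega_0=\varepsilon\,\nu\wedge d\beta>0$, so the bracket is positive there for large $K_1$. Fix such a $K_1$. By compactness, the whole expression is positive on $Y$ for large $K$.
\end{proof}

\subsection{Proof of the Main Theorem~\ref{main}}

We showed in Section~\ref{sec:time} that $n=2$, and Lemma~\ref{cone} gives the cone structure. By Proposition~\ref{period} the Milnor fiber is not a disk. By Proposition~\ref{filling} the open book supports the tight structure, and the remaining assertions follow from the results quoted above. \qed

\section{Compact Fibrations and the Monodromy Number}\label{sec:compact}

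In this section $F:X\to D$ is as in Theorem~\ref{compact}. We shrink $D$ when necessary, and write $\Phi_{\mathbf t}$, $\mathbf t\in\R^2$, for the joint flow of $X_1$ and $X_2$.

\subsection{Proof of Theorem~\ref{compact}}

The regular part of $F^{-1}(0)$ is a union of open orbits of $\Phi$. None of them is a torus, since the fiber is connected and contains a critical point. So they are planes or cylinders. By Lemma~\ref{cone} there are finitely many of them, and each end of an orbit converges to one critical point.

Suppose that some orbit is a cylinder, with a period $\mathbf t_0\ne0$. We argue as in \cite{Z1,Z2}. Let $s$ be a local section through this orbit. The implicit function theorem gives a smooth map $\mathbf t(v)$ with $\mathbf t(0)=\mathbf t_0$ and $\Phi_{\mathbf t(v)}s(v)=s(v)$. Each regular fiber is a single orbit, so $\Phi_{\mathbf t(F(p))}p=p$ on the regular fibers, and by continuity on the singular one. The form $\mathbf t(v)\cdot dv$ is closed, so this is a Hamiltonian circle action. In particular, all open orbits in $F^{-1}(0)$ are cylinders.

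Around each critical point choose a conical tube whose link consists of orbits of this action. For small $v$, the generator of the action has no zero on the Milnor fiber and is almost tangent to its boundary. So the Milnor fiber has Euler characteristic zero and is an annulus. An annular open book of $\mathbb S^3$ has as monodromy a single twist, and by Theorem~\ref{main} the twist is right-handed. The core of the annulus has non-zero period, so it is essential in the regular torus. The $k$ annuli are thus parallel, and we are in case (a).

Suppose now that all open orbits are planes. A plane has only one end, so its closure is a sphere containing one critical point. By connectedness there is only one critical point. The complement of a conical tube around it consists of $b$ trivial disk bundles over $D$, and we are in case (b). \qed

\medskip
Note that in case (b), $X$ is obtained from a cone by attaching $2$-handles. Hence it is simply connected.

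\subsection{The Lower Bound}

For a cycle $\gamma$ on a regular fiber, let $\mathbf t_\gamma(v)=\int_\gamma\vartheta$. The action $I_\gamma$ is defined on the universal cover of $D\setminus\{0\}$, up to a constant, by $\nabla I_\gamma=\mathbf t_\gamma$. Its flow has period one.

\begin{proposition}\label{bound}
If the actions are continuous and the monodromy is conjugate to $T^k$, then $k\ge-8$.
\end{proposition}

\begin{proof}
Assume that $k<0$, so that we are in case (b). Normalize all actions to have limit zero. Let $\gamma$ be a primitive invariant cycle and complete it to a basis $\gamma,\gamma'$. Then $J=I_\gamma$ is single-valued and continuous on $D$, and it has no critical point in $D\setminus\{0\}$. After one turn around $0$, the action $I_{\gamma'}$ changes by $\pm kJ$. Let $w$ be the winding number of $\nabla J=\mathbf t_\gamma$ around $0$.

\emph{Step 1: $w\ge1$.} Let $s$ be a section through one of the planes. For small $\eta$, remove from $X$ the set $\{\Phi_{\mathbf t}s(v):|\mathbf t|<\eta\}$. What remains is a tube whose fiber is the torus $\R^2/\Lambda_v$ with one hole, where $\Lambda_v$ is the period lattice. Its monodromy $\varphi$ is determined by the loop of lattices $\Lambda_v$.

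Identify $\R^2$ with $\mathbb C$ and write $\Lambda_v=\mathbf t_\gamma(v)\Lambda'_v$. The lattices $\Lambda'_v$ contain the fixed vector $1$, so their loop has monodromy $\tau_\gamma^k$. The factor $\mathbf t_\gamma$ makes $w$ counterclockwise turns, and by \eqref{orient} these are clockwise for the orientation of the fiber. One clockwise turn of a lattice gives the right-handed boundary twist $\delta$. This can be read off from the cusp $y^2=x^3+z$: its lattice is $z^{-1/6}\Lambda_1$, and the sixth power of its monodromy is $\delta$. Therefore
\[
\varphi=\tau_\gamma^k\,\delta^w.
\]
By Proposition~\ref{filling}, $\varphi$ is right-veering. If $w\le0$, then $\varphi^{-1}$ is a product of right-handed twists and is also right-veering. Then $\varphi$ fixes every arc up to isotopy and is the identity, contradicting $k\ne0$.

\emph{Step 2: $J$ has a strict extremum at $0$.} Choose a small circle about $0$ transverse to $\{J=0\}$. For small $\varepsilon$, let $P$ be the component containing $0$ of the part of $\{|J|\le\varepsilon\}$ inside this circle. Its boundary consists of level curves $J=\pm\varepsilon$ and of $a$ arcs of the circle, on each of which $J$ is monotone. The set $P\cap\{J=-\varepsilon\}$ consists of $a/2$ intervals and possibly some circles. So the Poincar\'e--Hopf formula gives $w=\chi(P)-a/2$.

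Since $w\ge1$, the surface $P$ is a disk and $a=0$. Replacing $\gamma$ by $-\gamma$ if necessary, we have $J=\varepsilon$ on $\partial P$. The minimum of $J$ on $P$ can only be attained at $0$, so $J>0$ on $P\setminus\{0\}$.

\emph{Step 3: closing up.} This step follows the treatment of simple elliptic singularities by Ohta and Ono \cite{OO2}. The function $J\circ F$ generates a free circle action over $P\setminus\{0\}$. For $0<c\le\varepsilon$, the level $J=c$ is a circle around $0$, and the reduced space is a torus. Its area is the variation of $I_{\gamma'}$ along that circle, namely $|k|c$.

The symplectic cut \cite{Le} of $F^{-1}(P)$ along $J=\varepsilon$ is a closed symplectic manifold $\widehat X$ containing a symplectic torus $E$. By the Duistermaat--Heckman formula, $E\cdot E=|k|$. The complement $\widehat X\setminus E$ is homotopy equivalent to $X$. So it is simply connected, and so is $\widehat X$.

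Outside the critical point, $X_1$ and $X_2$ form a complex frame of the tangent bundle. Hence $c_1(\widehat X)$ vanishes on $\widehat X\setminus E$ and is a multiple of the class of $E$. The adjunction formula $c_1\cdot E=E\cdot E$ shows that the multiple is one. In particular, $c_1\cdot[\omega]>0$. A closed symplectic $4$-manifold with this property is a blow-up of a rational or ruled surface \cite{Liu,OO1}. Being simply connected, $\widehat X$ is rational, and
\[
|k|=c_1^2=10-b_2(\widehat X)\le9.
\]
If equality holds, then $\widehat X\cong\mathbb{CP}^2$ and $E$ has degree three. Then $H_1(\widehat X\setminus E)=\Z/3$, a contradiction. Thus $|k|\le8$.
\end{proof}

\subsection{Real-Analytic Systems}

In case (a) the monodromy number is positive. The analytic assertion of Theorem~\ref{number} therefore follows from Proposition~\ref{bound} and the next lemma. We use standard properties of subanalytic sets, see \cite{DM}.

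\begin{lemma}
If $\omega$ and $F$ are real-analytic, then in case (b) the actions are continuous.
\end{lemma}

\begin{proof}
Work in a small ball $B$ of an analytic chart centered at $\bar p=0$, with $\omega=d\lambda$ on $B$. For small $v$, the surface $B\cap F^{-1}(v)$ is the Milnor fiber \cite{Mi}. The set of points where a fiber is tangent to a sphere about $0$ meets $F^{-1}(0)$ only at $0$. By the \L ojasiewicz inequality, $|F(p)|\ge|p|^m$ on this set, for some $m$. Hence the Milnor fiber retracts onto its part $\Sigma_v^*$ in the ball of radius $\rho(v)=|v|^{1/(m+1)}$.

By the Cauchy--Crofton formula, the curves of a subanalytic family have length $O(\rho)$ inside a ball of radius $\rho$. Apply this first to the intersections of $F^{-1}(0)$ with small spheres. It shows that $\lambda$ has zero period on each component of the link. The period of $\lambda$ on a boundary circle of the Milnor fiber does not depend on $v$, because this circle bounds a disk in the torus. So it also vanishes. Consequently $\int_\gamma\lambda$, for $\gamma$ in the Milnor fiber, depends only on the class of $\gamma$ in the torus. Up to sign it is the action $I_\gamma$.

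By Hardt's theorem, a punctured neighborhood of $0$ in the base is a finite union of contractible subanalytic cells over which the family $\Sigma_v^*$ is subanalytically trivial. Over each cell we obtain subanalytic families of loops in $\Sigma^*_v$ representing a basis of the homology of the torus. Their lengths are $O(\rho(v))$, so their actions tend to zero. The argument is bounded on each cell. A sector of bounded argument therefore meets only finitely many lifts of cells, and all actions tend to zero in it.
\end{proof}

\section{Examples}\label{sec:examples}

Recall that a translation surface is a closed oriented surface with finitely many cone points and, away from them, an atlas whose transition maps are translations.

\begin{proposition}\label{realize}
Let $S$ be a connected translation surface, and let $P\subset S$ be a non-empty finite set containing the cone points. Let $\Sigma$ be the complement of small disks around $P$. Let $c_1,\dots,c_\mu$ be distinct oriented closed geodesics in $\Sigma$ whose directions satisfy $\theta_1\le\dots\le\theta_\mu<\theta_1+2\pi$, and put
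\[
\varphi=\tau_{c_1}\circ\dots\circ\tau_{c_\mu}.
\]
If $(\Sigma,\varphi)$ is an open book of $\mathbb S^3$, then it is the open book of an isolated critical point of a smooth integral map. If $S$ is a torus, this map can be chosen as in Theorem~\ref{compact}(b), with continuous actions.
\end{proposition}

The proof occupies the next two subsections. Evans and Mauri \cite{EvM} also construct Lagrangian fibrations by taking cones over contact manifolds, and Weinstein manifolds associated with curves on a surface are studied in \cite{STW}. Here we must arrange in addition that the integral map is smooth and has only one critical point.

\subsection{A Homogeneous Model}

\emph{Trivial monodromy.} Use negatively oriented flat coordinates $q$ on $S\setminus P$, with momenta $\xi$ and Liouville form $\lambda=\xi\cdot dq$. On the set $\xi\ne0$ put $F=v=|\xi|\xi$. By \eqref{orient}, the fibers have the orientation of $S$.

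Near a point $o\in P$, center $q$ at $o$, so that $q$ takes values in a finite cover of the punctured plane. Define $Q$, with values in the same cover, by $q=(\partial v/\partial\xi)^{\mathsf T}Q$. Then $d\xi\wedge dq=dv\wedge dQ$. The Liouville scaling $\xi\mapsto\rho\xi$ becomes
\[
(v,Q)\mapsto(\rho^2v,\rho^{-1}Q).
\]
For a small constant $c$, glue in the chart $C_o=\{(v,Q):Q\ne0,\ |v||Q|^2<c\}$ along its subset $v\ne0$. Doing this for every $o\in P$ gives a symplectic manifold $W_0$ on which $F$ is a submersion with Lagrangian fibers.

For small $\eta$, each scaling orbit crosses the hypersurface
\[
Y_0=\partial\bigl(\{|F|\le1\}\setminus\{|Q|<\eta\}\bigr)
\]
exactly once, and transversally. After rounding its corners, $Y_0$ is a contact manifold with symplectization $W_0$.

Now replace $|\xi|\xi$ by a radial diffeomorphism of the plane that agrees with it for $|\xi|\ge\frac12$, and define $Q$ accordingly. The same inequalities then define a compact domain in $T^*(S\setminus P)$, with the same germ along its boundary. This domain is a strong filling of $Y_0$. It is also a tube without critical points, so the open book on $Y_0$ is $(\Sigma,\mathrm{id})$.

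\emph{Surgery.} Lift each $c_j$ to a Legendrian knot in $Y_0\cap\{|\xi|=1\}$, using the conormal obtained from its direction by a fixed quarter turn. Near this knot, $\lambda$ is a positive function of $y$ times
\[
\alpha=dt+y\,dx,\qquad x\in\R/\ell\Z,\quad |t|\le\varepsilon_2,\quad|y|\le\varepsilon_1.
\]
Here $(x,t)$ are positively oriented flat coordinates on $S$, $\ell$ is the length of $c_j$, and $y$ is an increasing function of $\arg F$.

Let $\kappa(t)\ge0$ be supported in $|t|<\varepsilon_2$ and have integral $\ell$, and let $K(t)=\int_{-\infty}^t\kappa$. Let $\chi(y)$ be supported in $|y|<\varepsilon_1$ and equal to $1$ near $0$. Taking $\varepsilon_1$ small, we can arrange that $\kappa y^2|\chi'|<1$. Cut along $y=0$ and reglue the side $y\le0$ to the side $y\ge0$ by the right-handed twist $(x,t)\mapsto(x+K(t),t)$. Put $m=0$ on the side $y\le0$ and $m=-y\chi(y)$ on the side $y\ge0$, and define
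\[
\alpha'=\bigl(1+m(y)\kappa(t)\bigr)dt+y\,dx.
\]
This form is smooth across the cut and equals $\alpha$ near the boundary of the solid torus. It is closed on each fiber $y=\text{const}$.

On the universal cover of the new solid torus, the functions $z=t+mK+yx$ and $z'=x+m'K$ are smooth, and $\alpha'=dz-z'dy$. The difference $z-yz'$ equals $t$ for $y\le0$ and $t+y^2\chi'K$ for $y\ge0$. In both cases it has positive derivative in $t$. So $(y,z,z')$ embeds the universal cover in the standard contact $\R^3$, and $\alpha'$ defines a tight contact structure on the new solid torus.

We have replaced a standard neighborhood of a Legendrian knot by a tight solid torus. The surgery coefficient is $-1$ with respect to the page framing, which equals the contact framing. This operation is contact $(-1)$-surgery, and it preserves strong fillability \cite[Section~3]{DG}.

Let $Y$ be the result of all $\mu$ surgeries. A positive loop in the base turns $\xi$ clockwise on $S$, so it meets the lifts in the order $c_\mu,\dots,c_1$. The open book on $Y$ is therefore $(\Sigma,\varphi)$. By hypothesis $Y\cong\mathbb S^3$, and since $Y$ is fillable it is the standard contact sphere. Its symplectization is $\R^4\setminus\{0\}$.

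Extend $F$ from $Y$ by homogeneity. The fibers are Lagrangian, since $\alpha'$ is closed on the pages, and the charts $C_o$ are unchanged. We obtain a submersion
\[
F:\R^4\setminus\{0\}\to\R^2
\]
with Poisson commuting components, homogeneous of degree four. Setting $F(0)=0$ gives a $C^3$ integral map whose only critical point has the open book $(\Sigma,\varphi)$.

If $S$ is a torus, we add to each chart the points with $Q=0$. This fills the holes and makes $F$ proper, with connected fibers. The periods of $\lambda$ scale as $|F|^{1/2}$, so the actions are continuous.

\subsection{Smoothing at the Critical Point}

We now make $F$ flat at $0$ without creating other critical points. For $\delta\in(0,1]$ and small $r$, let
\[
\psi_\delta(v)=\bigl(\delta+(1-\delta)\chi_1(|v|/r)\bigr)v,
\]
where $\chi_1$ increases from $0$ on $[0,\frac12]$ to $1$ on $[\frac34,\infty)$. The derivative of $\psi_\delta$ is symmetric, with eigenvalues in $(0,A]$ for a constant $A\ge1$ independent of $\delta$ and $r$.

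For $R$ large there is a non-decreasing function $g$, equal to $0$ on $[0,2]$ and to $1$ on $[R/2,\infty)$, with $ug'(u)\le1/A$ for all $u$. The map $G(Q)=g(|Q|)Q$ has symmetric derivative, with $0\le DG\le1+1/A$. Fix $r<c/R^2$.

For each $Q$, consider the map
\begin{equation}\label{gen}
w\longmapsto v=w+DG(Q)\bigl(\psi_\delta^{-1}(w)-w\bigr).
\end{equation}
The eigenvalues of its derivative are at least $1-(1+1/A)(1-1/A)>0$, and it is the identity for $|w|\ge3r/4$. So it is a diffeomorphism of the plane.

On the part $|v|\le r$, $|Q|\le R$ of each chart, let $F^\delta(v,Q)$ be the solution $w$ of \eqref{gen}. Elsewhere put $F^\delta=\psi_\delta\circ F$. These definitions agree for $|Q|\ge R/2$ and for $|v|\ge3r/4$. For fixed $w$, the right side of \eqref{gen} is the gradient in $Q$ of $w\cdot Q+(\psi_\delta^{-1}(w)-w)\cdot G(Q)$. So $F^\delta$ has Lagrangian fibers. It is a submersion away from $0$ and has the same zero set as $F$. Consider the tubes
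\[
N=\{|F|\le r\}\setminus\{|Q|<1\},\qquad N'=\{|F|\le r/2\}\setminus\{|Q|<R\}.
\]
We have $F^\delta=F$ near $\partial N$ and outside $N$, while $F^\delta=\delta F$ on $N'$.

Let $h$ be the dilation of $\R^4$ by a factor $s<1$ so small that $h(N)$ lies in the interior of $N'$. Given a sequence $\delta_j$, define
\[
\widetilde F=\delta_0\cdots\delta_{j-1}\,s^{4j}\,F^{\delta_j}\circ h^{-j}\qquad\text{on }h^j(N)\setminus h^{j+1}(N),\quad j\ge0,
\]
and put $\widetilde F=F$ outside $N$. Near $\partial h^{j+1}(N)$, both adjacent formulas equal $\delta_0\cdots\delta_jF$. So $\widetilde F$ is a submersion with Lagrangian fibers away from $0$.

On the $j$th shell, the derivatives of $\widetilde F$ of order $l$ are bounded by
\[
\delta_0\cdots\delta_{j-1}\,C(l,\delta_j)\,s^{-lj},
\]
where $C(l,\delta)$ is the $C^l$ norm of $F^\delta$ on the closure of $N\setminus h(N)$. Choose $\delta_j\to0$ so slowly that, for each $l$, we have $C(l,\delta_j)\le2^j$ for all large $j$. The bounds then decay faster than any exponential in $j$. Hence $\widetilde F$ extends to a $C^\infty$ map that is flat at $0$.

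The tube $N$ is conical for $\widetilde F$, and the open book on its boundary has not changed. Outside the charts, $\widetilde F$ is the composition of $F$ with a radial homeomorphism of the base. In the torus case every homology class has a representative there, so the actions remain continuous. This proves Proposition~\ref{realize}. \qed

\begin{example}
Take a planar tree with at least one edge, and color its vertices alternately black and white. As in Thurston's construction \cite{Th}, take one square for each edge. Glue the squares horizontally around the black vertices and vertically around the white ones. The horizontal and vertical midlines are closed geodesics, and their open book is the plumbing of positive Hopf bands along the tree. So every such arborescent link is the link of an isolated critical point of a smooth integrable system.
\end{example}

\subsection{Negative and Hyperbolic Monodromy}

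\begin{corollary}\label{words}
Let $u_1,\dots,u_\mu\in\Z^2$ be primitive vectors, repetitions allowed, listed in counterclockwise order through less than one turn. Assume that two of them form a basis. Then $T_{u_1}\cdots T_{u_\mu}$ is the monodromy of a smooth system with continuous actions whose singular fiber is a bouquet of $\mu-1$ spheres.
\end{corollary}

\begin{proof}
We choose punctures and geodesics on $S=\R^2/\Z^2$ for which the open book is $\mathbb S^3$. Start with one puncture and two geodesics in the directions of the basis. This is the open book of the trefoil.

To add a further vector $u$, split a puncture into two. Do this along a short segment that is transverse to $u$ and disjoint from the previous geodesics. Then choose a new closed geodesic of direction $u$ that crosses this segment once and misses all punctures. The page gains a $1$-handle, and the new curve runs over it once. Up to a cyclic permutation of the twists, this is a positive stabilization, so the manifold remains $\mathbb S^3$. Now apply Proposition~\ref{realize}.
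\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{number}]
The lower bounds were proved in Section~\ref{sec:compact}. Positive values of $k$ are realized by focus-focus fibers \cite{Z1}.

For the remaining assertions we use Corollary~\ref{words}. Take $(1,0)$, $(0,1)$ and $(-1,-1)$ with multiplicities $p,q\ge1$ and $r\ge0$. The product is
\[
A(p,q,r)=\begin{pmatrix}1-r-pq-pr+pqr&\ p+r+pr-pqr\\ qr-q-r&\ 1+r-qr\end{pmatrix}.
\]
The trace of $A(1,q,0)$ is $2-q$, and that of $A(2,3,r)$ is $r-4$. So every integer occurs as a trace. In particular, $A(2,3,7)$ has trace $3$ and is conjugate to Arnold's cat map. Moreover,
\[
A(2,3,6)=T_{(4,3)}^{-1},\qquad A(2,4,4)=T_{(3,2)}^{-2},
\]
which realizes $k=-1$ and $k=-2$.

For $3\le d\le8$, let $\Delta_d$ be the following convex lattice polygon.
\begin{itemize}
\item $\Delta_3$ has vertices $(1,0)$, $(0,1)$, $(-1,-1)$.
\item $\Delta_4$ has vertices $(\pm1,0)$, $(0,\pm1)$.
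\item $\Delta_5$, $\Delta_6$, $\Delta_7$ are obtained from $\Delta_4$ by successively adjoining $(1,1)$, $(-1,-1)$, $(1,-1)$.
\item $\Delta_8$ has vertices $(-1,0)$, $(0,-1)$, $(2,-1)$, $(-1,2)$.
\end{itemize}
In each case two of the vertices form a basis. The boundary of $\Delta_d$ contains $d$ lattice points $u_1,\dots,u_d$, which we list counterclockwise with indices modulo $d$. They satisfy $\det(u_i,u_{i+1})=1$ and
\[
u_{i-1}+u_{i+1}=(2-m_i)u_i,
\]
where $m_i\ge0$ is positive exactly at the vertices.

Put $e_i=u_{i+1}-u_i$. Then $T_{u_i}^{m_i}$ sends $e_i$ to $e_{i-1}$, and it sends $u_i$ to $u_i=u_{i-1}+e_{i-1}$. The product $T_{u_1}^{m_1}\cdots T_{u_d}^{m_d}$ therefore fixes $e_0$ and sends $u_0$ to $u_0+de_0$. Since $\det(e_0,u_0)=-1$, this product equals $T_{e_0}^{-d}$. By Corollary~\ref{words}, $k=-d$ is realized.
\end{proof}

\section{Discussion}\label{sec:discussion}

The positivity of Hamiltonian monodromy holds at every isolated critical point, provided that monodromy is measured on the Milnor fiber and relative to its boundary. The monodromy matrix records less. In the examples with negative $k$, the monodromy of the torus with one hole is $\tau_\gamma^k\delta$. It is right-veering because of the boundary twist $\delta$, which acts trivially on homology. In the extreme case $k=-8$, the singular fiber is a bouquet of three spheres.

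Three questions remain open. First, our examples are either finitely differentiable or flat at the critical point, and we do not know whether a negative monodromy number occurs for an analytic system with isolated critical points. Second, we do not know whether the bound $k\ge-8$ holds for smooth systems whose actions are not continuous. Third, Theorem~\ref{main} and Proposition~\ref{realize} give a necessary and a sufficient condition for a link to come from an integrable system, but they do not determine this class of links exactly.

\end{document}
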